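\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Apolarity Beyond Circular Domains]{Apolarity and Stability Preservers\\ Beyond Circular Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Grace type apolarity theorem for multivariate polynomials of any degree that are non-vanishing in a product of arbitrary planar domains. Its hypothesis is necessary and sufficient, and for circular domains it reduces to that of Borcea and Br\"and\'en. The proof rests on a trace theorem that extends the Asano-Ruelle lemma to higher degrees. As applications we obtain coincidence and composition theorems for non-circular domains, and we classify the linear operators preserving stability in products of sectors and bounded convex domains.
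\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In 1902 Grace \cite{Gr} proved that no circle separates the zeros of two apolar polynomials. Much of the geometry of polynomials rests on this fact \cite{RS}. Borcea and Br\"and\'en \cite{BB-I,BB-II} developed its multivariate theory and derived from it many results of Lee-Yang type. Their theory concerns circular domains. A notable result for other sets is Ruelle's extension \cite{Ru1} of Asano's contraction lemma \cite{As}. It allows arbitrary closed sets, but only polynomials of degree one in the contracted variables. Hinkkanen \cite{Hi} asked whether Grace's theorem holds for multi-affine polynomials on products of closed circular domains, or even of arbitrary closed sets.

These questions belong to two general problems. Let $\CC_\kappa[z]$ be the space of polynomials in $z=(z_1,\ldots,z_n)$ of degree at most $\kappa_i$ in $z_i$. A polynomial is {\em $\Omega$-stable} if it has no zeros in $\Omega$. A linear operator {\em preserves $\Omega$-stability} if it maps each $\Omega$-stable polynomial to an $\Omega$-stable polynomial or to zero. The apolar form on $\CC_\kappa[z]$ is
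$$
\{f,g\}_\kappa=\sum_{\alpha\le\kappa}(-1)^{|\alpha|}f^{(\alpha)}(0)\,g^{(\kappa-\alpha)}(0).
$$

\begin{problem}\label{prob1}
Given $\Omega$ and $\kappa$, find all $g\in\CC_\kappa[z]$ such that $\{f,g\}_\kappa\neq0$ for every $\Omega$-stable $f\in\CC_\kappa[z]$.
\end{problem}

\begin{problem}[\cite{BB-I,BB-II}]\label{prob2}
Given $\Omega$ and $\kappa$, find all linear operators on $\CC_\kappa[z]$ that preserve $\Omega$-stability.
\end{problem}

For products of disks and exteriors of disks, Problem \ref{prob1} is settled by the multivariate apolarity theorem of \cite[\S 5]{BB-II}, where half-planes are also treated. Problem \ref{prob2} is solved for open circular domains in \cite{BB-I}. Leake \cite{Le} recast both results on the Riemann sphere and extended them to closed circular domains (see also \cite{Me}) and to certain circular domains with part of their boundary attached. In one variable, non-circular forms of Grace's theorem were studied by Sendov and Sendov \cite{SS} and by Plaumann and Putinar \cite{PP}. In several variables we know of no apolarity theorem for general non-circular domains beyond what the Asano-Ruelle lemma gives.

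Testing against products of linear factors gives an obvious necessary condition in Problem \ref{prob1}. In Part A we prove that this condition is also sufficient. This holds in all degrees for products of arbitrary domains, and more generally when each factor is connected or has connected complement. For degree at most two in each variable no connectedness is needed. The theorem is stated in \S \ref{s-apol} and reduced to a statement in one variable: an operator that pushes zeros from a set into its interior has non-zero trace. We prove this in \S \ref{s-trace} by finding Lagrange interpolation nodes for which all diagonal entries of the operator have the same argument. In \S \ref{s-circ} we recover the circular case and discuss Hinkkanen's question.

Part B contains applications. In \S \ref{s-comp} we derive coincidence and composition theorems. In \S \ref{s-oper} we characterize the operators that send stable polynomials to non-zero stable polynomials, for arbitrary product domains. We also solve Problem \ref{prob2} as stated for a class of domains that includes all sectors and all bounded convex domains.

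Two limitations should be noted. We have not removed the connectedness hypothesis in degrees three and higher (Question \ref{q1}). Also, our theorems reduce questions about all stable polynomials to questions about products of linear factors. They therefore say nothing new about univariate preserver problems for strips or sectors, for which see \cite{BC}.

\section*{{\bf A. Apolarity for Non-Circular Domains}}

We work on the Riemann sphere $\Ch$ and write $A^c=\Ch\setminus A$ and $[n]=\{1,\ldots,n\}$. All $\kappa_i$ are positive. To evaluate $f\in\CC_\kappa[z]$ at $z_i=\infty$ means to take the coefficient of $z_i^{\kappa_i}$. Thus the zeros of $f$ in $\Ch^n$ are those of its homogenization, and they form a closed set. A non-zero $p\in\CC_d[z]$ has exactly $d$ zeros in $\Ch$. M\"obius maps $\phi_i(\zeta)=(a_i\zeta+b_i)/(c_i\zeta+d_i)$ act on $\CC_\kappa[z]$ by
\begin{equation}\label{mob}
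f\longmapsto \prod_{i=1}^n(c_iz_i+d_i)^{\kappa_i}\cdot f(\phi_1(z_1),\ldots,\phi_n(z_n)),
\end{equation}
and this action pulls back zero sets.

Given non-empty proper subsets $A_1,\ldots,A_n$ of $\Ch$, set
$$
\bA=A_1\times\cdots\times A_n,\qquad \bA^*=(A_1^c)^{\kappa_1}\times\cdots\times(A_n^c)^{\kappa_n}.
$$
A polynomial is {\em split} if it has the form $p_1(z_1)\cdots p_n(z_n)$. The split $\bA$-stable polynomials are the non-zero multiples of
$$
p_w(z)=\prod_{i=1}^n\prod_{j=1}^{\kappa_i}(z_i-w_{ij}),\qquad w\in\bA^*,
$$
where a factor with $w_{ij}=\infty$ is read as $-1$.

The {\em polarization} $\Pi(g)$ of $g\in\CC_\kappa[z]$ is the unique multi-affine polynomial in the $w_{ij}$ that is symmetric in $w_{i1},\ldots,w_{i\kappa_i}$ for each $i$ and equals $g(z)$ when $w_{ij}=z_i$ for all $i,j$. We have
\begin{equation}\label{pol}
\{p_w,g\}_\kappa=(-1)^{|\kappa|}\,\kappa!\;\Pi(g)(w).
\end{equation}
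Indeed, both sides have the required symmetry, and they agree on the diagonal by Taylor's formula.

\section{The Apolarity Theorem}\label{s-apol}

We call $(\bA,\kappa)$ {\em admissible} if the $A_i$ are all open or all closed, and if for every $i\in[n]$, with at most one exception,
\begin{equation}\label{cond}
A_i\text{ is connected},\quad\text{or}\quad A_i^c\text{ is connected},\quad\text{or}\quad\kappa_i\le2.
\end{equation}
In particular, every product of domains in $\CC$ is admissible for every $\kappa$. Our main result is the following.

\begin{theorem}\label{main}
Let $(\bA,\kappa)$ be admissible and $g\in\CC_\kappa[z]$. The following are equivalent:
\begin{itemize}
\item[(a)] $\{f,g\}_\kappa\neq0$ for every $\bA$-stable $f\in\CC_\kappa[z]$;
\item[(b)] $\Pi(g)$ is $\bA^*$-stable.
\end{itemize}
\end{theorem}

The apolar form is non-degenerate, so by \eqref{pol} we may restate this as follows.

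\begin{theorem}\label{split}
Let $(\bA,\kappa)$ be admissible and let $L$ be a linear functional on $\CC_\kappa[z]$. If $L$ is non-zero on every split $\bA$-stable polynomial, then it is non-zero on every $\bA$-stable polynomial.
\end{theorem}

\begin{remark}
Open and closed factors cannot be mixed, as Leake \cite{Le} observed. Let $\DD$ be the open unit disk and take $\bA=\DD\times\overline{\DD}$, $\kappa=(1,1)$, $f=1+z_1z_2$ and $g=z_1z_2-1$. Then $f$ is $\bA$-stable and (b) holds, but $\{f,g\}_\kappa=0$.
\end{remark}

We will deduce Theorem \ref{split} from the next result, which is proved in \S \ref{s-trace}.

\begin{theorem}[Trace theorem]\label{trace}
Let $U,W$ be non-empty open sets with $U\cup W=\Ch$, and let $d\ge1$. Let $T$ be a linear operator from $\CC_d[z]$ to itself such that $T(p)$ is $U$-stable whenever $p\neq0$ has all its zeros in $W$. If $U$ is connected, or $W$ is connected, or $d\le2$, then $\tr T\neq0$.
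\end{theorem}

\begin{remark}
For $d=1$ this is a projective form of the Asano-Ruelle lemma \cite{Ru1}, see also \cite[Lemma A1]{Ru2}. The known argument, due to Ruelle and Dyson, uses the fact that a M\"obius map of trace zero is an involution. Operators that contract sets of polynomials in this way also fall under the complex Perron-Frobenius theory of Rugh \cite{Rg}. That theory yields a dominant eigenvalue, which by itself does not prevent the trace from vanishing when $d\ge2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{split}]
Number the variables so that \eqref{cond} holds for $i<n$, and let $f$ be $\bA$-stable. We first choose open sets $U_i,W_i$ with $U_i\cup W_i=\Ch$ such that
\begin{equation}\label{cover}
f\text{ is }\prod_iU_i\text{-stable},\qquad L(p_w)\neq0\ \text{ for all }w\in\prod_iW_i^{\kappa_i}.
\end{equation}
If the $A_i$ are closed, let $W_i=A_i^c$ and let $U_i$ be the spherical $\epsilon$-neighborhood of $A_i$. If they are open, let $U_i=A_i$ and let $W_i$ be the $\epsilon$-neighborhood of $A_i^c$. By compactness \eqref{cover} holds for small $\epsilon$. For each $i<n$ one of $U_i,W_i$ is connected, or $\kappa_i\le2$.

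We show by induction on $n$ that \eqref{cover} implies $L(f)\neq0$. If $n=1$ then the zeros of $f$ lie in $U_1^c\subset W_1$, and there is nothing to prove. Let $n\ge2$ and write $f=\sum_kz_1^kf_k(z_2,\ldots,z_n)$. Define an operator on $\CC_{\kappa_1}[z]$ by
$$
T(p)(u)=\sum_{k=0}^{\kappa_1}L\big(p(z_1)f_k\big)\,u^k=L\big(p(z_1)\,f(u,z_2,\ldots,z_n)\big).
$$
Then $\tr T=\sum_kL(z_1^kf_k)=L(f)$. Suppose that $p\neq0$ has all its zeros in $W_1$ and that $u\in U_1$. The functional $h\mapsto L(p(z_1)h)$ and the polynomial $f(u,z_2,\ldots,z_n)$ satisfy \eqref{cover} in $n-1$ variables. Hence $T(p)(u)\neq0$ by induction, and Theorem \ref{trace} gives $L(f)\neq0$.
\end{proof}

\section{Traces and Winding Numbers}\label{s-trace}

A {\em regular set} is a compact smooth two-dimensional submanifold $K$ of $\Ch$ with non-empty boundary. We say that an operator $T$ on $\CC_d[z]$ {\em contracts} $K$ if, whenever $p\neq0$ has all its zeros in $K$, the polynomial $T(p)$ is non-zero and has all its zeros in $\inte K$.

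\begin{proposition}\label{reg}
Suppose that $T$ contracts a regular set $K$. Then $\tr T\neq0$ in each of the following cases:
\begin{itemize}
\item[(a)] $K^c$ is connected;
\item[(b)] $K$ is connected;
\item[(c)] $d\le2$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{trace}]
The compact sets $X=U^c$ and $Y=W^c$ are disjoint. The set $X$ is non-empty because every polynomial has a zero in $\Ch$. The set $Y$ is non-empty because $p\mapsto T(p)(u)$, $u\in U$, has a non-trivial kernel. If $W$ is connected, enlarge $X$ to a compact connected subset of $W$. Otherwise, if $U$ is connected, enlarge $Y$ to a compact connected subset of $U$.

Take a smooth function $h$ equal to $0$ on $X$ and to $1$ on $Y$, and a regular value $c\in(0,1)$. If $X$ was enlarged, let $K$ be the component of $\{h\le c\}$ containing $X$. If $Y$ was enlarged, let $K^c$ be the component of $\{h>c\}$ containing $Y$. In the remaining case let $K=\{h\le c\}$. Then $U^c\subset\inte K$ and $K\subset W$. So $T$ contracts $K$, and Proposition \ref{reg} applies.
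\end{proof}

We turn to Proposition \ref{reg}. Conjugation by \eqref{mob} does not change the trace, so we may assume that $K\subset\CC$. Put $D=K^c$ and
$$
G(z;w_1,\ldots,w_d)=T\big[(z-w_1)\cdots(z-w_d)\big].
$$
This polynomial is symmetric and multi-affine in $w$, and it has no zeros in $\overline D\times K^d$. By compactness there is a compact set $K'\subset\inte K$ containing the zeros of $G(\cdot\,;w)$ for all $w\in K^d$.

For distinct points $x_0,\ldots,x_d\in\CC$, computing the trace in the Lagrange basis gives
\begin{equation}\label{lag}
\tr T=\sum_{j=0}^d\psi_j,\qquad
\psi_j=\frac{G(x_j;x_0,\ldots,\widehat{x_j},\ldots,x_d)}{\prod_{k\neq j}(x_j-x_k)},
\end{equation}
where the hat denotes omission. Our task is to choose the nodes so that no cancellation occurs in this sum.

Let $K_1,\ldots,K_r$ be the components of $K$. Put $\Delta_k=\{m\in\NN^r:|m|=k\}$, let $e_1,\ldots,e_r$ be the standard basis, and write $m(S)=\sum_{i\in S}m_i$. A $k$-tuple of points of $K$ has {\em type} $m\in\Delta_k$ if $m_i$ of the points lie in $K_i$. By continuity, the type of the zeros of $G(\cdot\,;w)$ depends only on the type $m$ of $w\in K^d$. We denote it by $\tau(m)$.

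The following lemma says that $\tau:\Delta_d\to\Delta_d$ is a contraction in an ultrametric sense. It is proved in the Appendix.

\begin{lemma}\label{hier}
There are equivalence relations $\sim_0,\ldots,\sim_N$ on $[r]$, each refining the previous one, such that $\sim_0$ has one class, $\sim_N$ is equality, and
$$
m\equiv_\nu m'\quad\Longrightarrow\quad\tau(m)\equiv_{\nu+1}\tau(m'),\qquad 0\le\nu<N.
$$
Here $m\equiv_\nu m'$ means that $m(C)=m'(C)$ for every class $C$ of $\sim_\nu$.
\end{lemma}

\begin{lemma}\label{fixed}
The map $\tau$ has a fixed point. Moreover, for each $a\in[r]$ there is $m\in\Delta_d$ such that
\begin{equation}\label{bal}
\tau(m+e_a-e_i)_i=m_i\quad\text{whenever }m_i>0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{hier} the iterate $\tau^N$ is constant, and its value is a fixed point of $\tau$.

For the second assertion, call $m$ {\em $\nu$-balanced} if $\tau(m+e_a-e_i)(C)=m(C)$ whenever $C$ is a class of $\sim_\nu$, $i\in C$ and $m_i>0$. Every $m$ is $0$-balanced, and \eqref{bal} says that $m$ is $N$-balanced.

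Let $m$ be $\nu$-balanced with $\nu<N$. In each class $C$ of $\sim_\nu$ with $m(C)>0$ choose $i_C$ with $m_{i_C}>0$, and set
$$
m'_j=\tau(m+e_a-e_{i_C})_j,\qquad j\in C.
$$
On the other classes set $m'_j=0$. Since $m$ is $\nu$-balanced, $m'\equiv_\nu m$. Now let $i\in C$ with $m'_i>0$, and let $C'\subset C$ be the class of $i$ for $\sim_{\nu+1}$. We have $m'+e_a-e_i\equiv_\nu m+e_a-e_{i_C}$, so Lemma \ref{hier} yields
$$
\tau(m'+e_a-e_i)(C')=\tau(m+e_a-e_{i_C})(C')=m'(C').
$$
Thus $m'$ is $(\nu+1)$-balanced, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg} (a)]
Since $D$ is connected, each $K_i$ is the closure of a Jordan domain. Fix $x_0\in\partial K_1$, and let $m$ satisfy \eqref{bal} with $a=1$. In each $\inte K_i$ choose $m_i$ disjoint nested Jordan curves, each having $K'\cap K_i$ in its inside. Orient all $d$ curves positively, and list them as $\gamma_1,\ldots,\gamma_d$ so that each curve precedes the curves surrounding it.

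Let $(x_1,\ldots,x_d)$ range over the torus $\Gamma=\gamma_1\times\cdots\times\gamma_d$. The nodes $x_0,\ldots,x_d$ are distinct and lie in $K\setminus K'$, so each $\psi_j$ is continuous and non-zero on $\Gamma$. Let $\Theta_{jk}$ be the winding number of $\psi_j$ about $0$ as $x_k$ traverses $\gamma_k$, where $0\le j\le d$ and $1\le k\le d$.

Suppose that $j\neq k$. The numerator of $\psi_j$ is non-zero when $x_k$ is anywhere inside $\gamma_k$, since this region lies in $K$. Hence $\Theta_{jk}=-1$ if $x_j$ is inside $\gamma_k$, and $\Theta_{jk}=0$ otherwise. In particular,
$$
\Theta_{0k}=0\ \text{ for all }k,\qquad \Theta_{jk}=0\ \text{ for }j>k.
$$
Next let $j=k$ and $\gamma_j\subset K_i$. The nodes other than $x_j$ have type $m+e_1-e_i$. By \eqref{bal}, the numerator of $\psi_j$ has $m_i$ zeros inside $\gamma_j$ as a function of $x_j$. The denominator has at most $m_i-1$ zeros there. So $\Theta_{jj}\ge1$.

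Consider the map from $\Gamma$ to the standard $d$-torus whose coordinates are the arguments of $\psi_1/\psi_0,\ldots,\psi_d/\psi_0$. Its degree is
$$
\det(\Theta_{jk}-\Theta_{0k})_{j,k=1}^d=\Theta_{11}\cdots\Theta_{dd}\neq0,
$$
so it is surjective. Hence all the ratios $\psi_j/\psi_0$ are positive at some point of $\Gamma$. At this point \eqref{lag} gives $|\tr T|=\sum_j|\psi_j|>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg} (b)]
The components $D_1,\ldots,D_s$ of $D$ are now Jordan domains with disjoint closures. Fix $a\in[s]$. For $(z,w)\in\overline{D_a}\times K^{d-1}$ the equation $G(z;w,\zeta)=0$ has a unique solution $\zeta\in\Ch$. It lies in $D$ and depends continuously on $(z,w)$. Since $\overline{D_a}\times K^{d-1}$ is connected, $\zeta$ stays in one component, say $D_{\beta(a)}$.

Put $F=D_{\beta(a)}^c$, a connected set containing $K$. We claim that $G$ has no zeros in $\overline{D_a}\times F^k\times K^{d-k}$ for $0\le k\le d$. Assume this for some $k<d$. For $(z,w)$ in the connected set $\overline{D_a}\times F^k\times K^{d-k-1}$ the solution $\zeta$ is again unique, continuous and outside $K$. It therefore remains in $D_{\beta(a)}$. By the symmetry of $G$ this proves the claim for $k+1$. The case $k=d$ says that
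\begin{equation}\label{beta}
T\text{ maps }D_{\beta(a)}\text{-stable polynomials to }\overline{D_a}\text{-stable ones.}
\end{equation}
If $\beta(a)=a$ for some $a$, then $T$ contracts $D_a^c$ and part (a) applies. It remains to show that $\beta$ has a fixed point.

If it has none, then it has a cycle of length $k\ge2$, containing the indices $1$ and $2$, say. By \eqref{beta}, $T^k$ maps $D_a$-stable polynomials to $\overline{D_a}$-stable ones for $a=1,2$. After a M\"obius change of variable we may assume that $0\in D_1$ and $\infty\in D_2$. Let $Q=(\overline{D_1}\cup\overline{D_2})^c$. Choose a conformal map $\varphi$ of $Q$ onto an annulus $\{1<|\zeta|<\rho\}$, oriented so that $\varphi(z)/z$ has a holomorphic logarithm on $Q$.

Put $H(z,w)=T^k[(z-w)^d]$. For $w\in\overline Q$ the zeros $z_1(w),\ldots,z_d(w)$ of $H(\cdot,w)$ lie in a fixed compact subset of $Q$. Hence $\Phi(w)=\prod_l\varphi(z_l(w))$ is holomorphic on $Q$, and
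\begin{equation}\label{bounds}
1+\epsilon\le|\Phi|\le\rho^d-\epsilon
\end{equation}
for some $\epsilon>0$. All $d$ zeros of $H(0,\cdot)$ lie in $D_1$, and all zeros of $H(\infty,\cdot)$ lie in $D_2$. So $\prod_lz_l(w)=\pm H(0,w)/H(\infty,w)$ winds $d$ times about $0$ along a positively oriented core curve of $Q$. It follows that $\Phi/\varphi^d$ has a holomorphic logarithm on $Q$. The mean of $\log|\Phi/\varphi^d|$ over $\{|\varphi|=t\}$, with respect to $\arg\varphi$, is then independent of $t$. But by \eqref{bounds} this mean is positive for $t$ near $1$ and negative for $t$ near $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg} (c)]
If $x_0\in\partial K$ and $x_1,\ldots,x_d$ are distinct points of $\inte K$, then $\psi_0\neq0$. So it suffices to choose such nodes with $\psi_1=\cdots=\psi_d=0$. For $d=1$ take any $x_0\in\partial K$, and let $x_1$ be the zero of $G(\cdot\,;x_0)$.

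Let $d=2$, and let $e_a+e_b$ be a fixed point of $\tau$. If $a=b$ then $T$ contracts $K_a$, and part (b) applies. So assume that $a\neq b$. Fix $x_0\in\partial K_a$, and let $m=e_i+e_j$ satisfy \eqref{bal}.

We claim that $i\neq j$. Otherwise $\tau(e_a+e_i)=2e_i$. If $i\sim_\nu b$, then $e_a+e_i\equiv_\nu e_a+e_b$, and so $2e_i\equiv_{\nu+1}e_a+e_b$ by Lemma \ref{hier}. By induction $a\sim_\nu i\sim_\nu b$ for all $\nu$, which contradicts $a\neq b$.

By \eqref{bal}, for $y\in K_j$ the polynomial $G(\cdot\,;x_0,y)$ has exactly one zero $\sigma(y)$ in $K_i$. Likewise, for $y\in K_i$ it has exactly one zero $\sigma'(y)$ in $K_j$. The composition $\sigma\circ\sigma'$ maps the domain $\inte K_i$ holomorphically into the compact subset $K'\cap K_i$. It is thus a strict contraction of the hyperbolic metric and has a fixed point $x_1$. With $x_2=\sigma'(x_1)$ we get $\psi_1=\psi_2=0$.
\end{proof}

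When both $K$ and $K^c$ are disconnected, the matrix $(\Theta_{jk})$ need not be triangular. We have neither a proof nor a counterexample in that case.

\begin{question}\label{q1}
Does Theorem \ref{trace} hold for $d\ge3$ when both $U$ and $W$ are disconnected?
\end{question}

A positive answer would remove \eqref{cond} from all our results.

\section{Circular Domains and Hinkkanen's Question}\label{s-circ}

By a circular domain we mean an open or closed disk on the sphere. The Grace-Walsh-Szeg\"o theorem \cite{RS} states that if $p\in\CC_d[z]$ has no zeros in a circular domain $C$, then $\Pi(p)$ has no zeros in $C^d$. Apply this to one variable at a time. It shows that for circular $A_i$, condition (b) of Theorem \ref{main} simply says that $g$ is $A_1^c\times\cdots\times A_n^c$-stable. We thus recover the apolarity theorem for products of open or of closed circular domains \cite[\S 5]{BB-II}, \cite{Le}. The degree conditions in \cite{BB-II} serve to exclude zeros at infinity.

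Polarization also disappears when $\kappa=(1,\ldots,1)$.

\begin{corollary}\label{hink}
Let $A_1,\ldots,A_n$ be non-empty proper closed subsets of $\Ch$ and let $\kappa=(1,\ldots,1)$. If $f\in\CC_\kappa[z]$ is $A_1\times\cdots\times A_n$-stable and $g\in\CC_\kappa[z]$ is $A_1^c\times\cdots\times A_n^c$-stable, then $\{f,g\}_\kappa\neq0$.
\end{corollary}

\begin{remark}
Hinkkanen posed this question for closed subsets of $\CC$. In that form the answer is negative \cite[\S 5]{BB-II}, and Corollary \ref{hink} shows that zeros at infinity are the only obstruction. Its proof uses only the case $d=1$ of Theorem \ref{trace}, so it amounts to an iteration of the Asano-Ruelle lemma.
\end{remark}

In higher degrees polarization cannot be avoided for any non-circular closed set with more than one point. The next proposition is of a classical type, cf.~\cite{Ho}, and we include its short proof.

\begin{proposition}
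Let $d\ge2$, and let $A\neq\Ch$ be a closed set with at least two points. Suppose that $\{f,g\}_d\neq0$ whenever $f\in\CC_d[z]$ is $A$-stable and $g\in\CC_d[z]$ is $A^c$-stable. Then $A$ is a circular domain.
\end{proposition}

\begin{proof}
The hypothesis is M\"obius invariant. Suppose that a point of $A$ has been placed at $\infty$. For every finite $a'\in A$ the polynomial $g=z-a'$ is $A^c$-stable. By \eqref{pol}, $(w_1+\cdots+w_d)/d\neq a'$ whenever all $w_j\in A^c$. So the open set $A^c$ is closed under averages of $d$ points, and is therefore convex.

Now place a point of $A^c$ at $\infty$. The smallest closed disk containing $A$ has two distinct points $a,a'\in A$ on its boundary. Its complement $B$ is contained in $A^c$. Moving $a$ to $\infty$ turns $B$ into a half-plane with $a'$ on its boundary. The open convex set $A^c$ contains this half-plane and omits $a'$, so $A^c=B$.
\end{proof}

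\section*{{\bf B. Applications}}

\section{Coincidence and Composition Theorems}\label{s-comp}

Theorem \ref{split} shows that extremal problems for ratios of linear functionals are solved by split polynomials.

\begin{theorem}\label{coin}
Let $(\bA,\kappa)$ be admissible, and let $L,M$ be linear functionals on $\CC_\kappa[z]$. Suppose that $M$ is non-zero on every split $\bA$-stable polynomial. Then for each $\bA$-stable $f\in\CC_\kappa[z]$ we have $M(f)\neq0$, and there is a split $\bA$-stable $p$ with
$$
\frac{L(f)}{M(f)}=\frac{L(p)}{M(p)}.
$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{split} first to $M$, and then to the functional $M(f)L-L(f)M$, which vanishes at $f$.
\end{proof}

The following is a counterpart, for non-circular domains, of the master composition theorem of \cite[\S 3]{BB-II}.

\begin{theorem}\label{comp}
Let $(\bA,\kappa)$ be admissible, let $\Omega\subset\CC^k$ and $\Omega'\subset\CC^l$ be arbitrary sets, and let
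$$
f(z,u)=\sum_{\alpha\le\kappa}\binom\kappa\alpha P_\alpha(u)z^\alpha,\qquad
g(z,v)=\sum_{\alpha\le\kappa}\binom\kappa\alpha Q_\alpha(v)z^\alpha
$$
be polynomials. Suppose that $f$ is $\bA\times\Omega$-stable and that the polarization of $g$ in $z$ is $\bA^*\times\Omega'$-stable. Then
$$
\sum_{\alpha\le\kappa}(-1)^{|\alpha|}\binom\kappa\alpha P_\alpha(u)Q_{\kappa-\alpha}(v)
$$
is $\Omega\times\Omega'$-stable.
\end{theorem}

\begin{proof}
The sum equals $\{f(\cdot,u),g(\cdot,v)\}_\kappa/\kappa!$, so Theorem \ref{main} applies for each $(u,v)\in\Omega\times\Omega'$.
\end{proof}

\begin{example}
Let $K_1,K_2\subset\CC$ be non-empty compact sets, at least one of them connected. Let $f=\sum_{j,k=0}^df_{jk}z_1^jz_2^k$ be $K_1^c\times K_2^c$-stable, and consider the contraction
$$
\sum_{k=0}^d\binom dk^{-1}f_{kk}\,\zeta^k.
$$
For $f=p(z_1)q(z_2)$ this is the Schur-Szeg\"o composition of $p$ and $q$. By Theorem \ref{split}, every zero of the contraction of $f$ is a zero of such a composition, where $p$ has its $d$ zeros in $K_1$ and $q$ has its $d$ zeros in $K_2$. For $d=1$ this is Ruelle's conclusion $\zeta\in-K_1K_2$.
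\end{example}

\section{Linear Operators Preserving Stability}\label{s-oper}

Let $T:\CC_\kappa[z]\to\CC[y_1,\ldots,y_k]$ be a linear operator. Its {\em polarized symbol} is
$$
G_T(y,w)=T\Big[\prod_{i=1}^n\prod_{j=1}^{\kappa_i}(z_i-w_{ij})\Big](y).
$$
This is the polarization in $w$ of the symbol $T[(z-w)^\kappa]$ that appears in \cite{BB-I,Le}.

\begin{theorem}\label{strict}
Let $(\bA,\kappa)$ be admissible and let $\Omega\subset\CC^k$ be arbitrary. Then $T$ maps every $\bA$-stable polynomial to an $\Omega$-stable polynomial if and only if $G_T$ is $\Omega\times\bA^*$-stable.
\end{theorem}

\begin{proof}
For each $y\in\Omega$, apply Theorem \ref{split} to the functional $f\mapsto T(f)(y)$.
\end{proof}

Problem \ref{prob2} also allows $T(f)$ to vanish identically, and to handle this we need an approximation property. Call a domain $\Omega\subset\CC$ {\em shrinkable} if there are M\"obius maps $\phi$ arbitrarily close to the identity with $\phi(\overline\Omega)\subset\Omega$. The closure is taken in $\Ch$.

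Bounded convex domains are shrinkable, by dilation about an interior point. So is each sector $\{|\arg z|<\theta\}$ with $0<\theta<\pi$: apply $z\mapsto z+\epsilon$, then $z\mapsto1/z$, and then both maps once more. Any M\"obius image of a shrinkable domain that lies in $\CC$ is again shrinkable.

\begin{theorem}\label{weak}
Let $\Omega=\Omega_1\times\cdots\times\Omega_n$ be a product of shrinkable domains, and let $T:\CC_\kappa[z]\to\CC[z_1,\ldots,z_n]$ be a linear operator. Then $T$ preserves $\Omega$-stability if and only if one of the following holds:
\begin{itemize}
\item[(a)] $T(f)=\alpha(f)P$ for a linear functional $\alpha$ and an $\Omega$-stable polynomial $P$;
\item[(b)] $G_T(y,w)\neq0$ whenever $y\in\Omega$ and $w_{ij}\in\Ch\setminus\overline{\Omega_i}$ for all $i,j$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\bA=\overline{\Omega_1}\times\cdots\times\overline{\Omega_n}$. Its factors are closed, connected and proper, so $(\bA,\kappa)$ is admissible.

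Condition (a) is clearly sufficient. Assume (b), and let $f$ be $\Omega$-stable. Applying \eqref{mob} with shrinking maps, we obtain $\bA$-stable polynomials $f_\nu$ that converge to $f$. Each $T(f_\nu)$ is $\Omega$-stable by Theorem \ref{strict}. By Hurwitz' theorem $T(f)$ is $\Omega$-stable or zero.

For the converse we argue as in \cite{BB-I}. Suppose that $T$ preserves $\Omega$-stability and that (b) fails at $(y,w)$. Then $T(p_w)$ is not $\Omega$-stable, so $T(p_w)=0$. Since $p_w$ has no zeros in the compact set $\bA$, for each $h\in\CC_\kappa[z]$ the polynomial $p_w+\epsilon h$ is $\Omega$-stable for small $\epsilon$. Hence every non-zero polynomial in the range of $T$ is $\Omega$-stable. Evaluation at $y$ is then injective on the range, which proves (a).
\end{proof}

\begin{remark}
For disks and half-planes the Grace-Walsh-Szeg\"o theorem reduces (b) to a condition on $T[(z-w)^\kappa]$, and we recover the classification of \cite{BB-I}. An operator on $\CC[z_1,\ldots,z_n]$ preserves $\Omega$-stability exactly when its restriction to every $\CC_\kappa[z]$ does. So Theorem \ref{weak} also gives a criterion in unbounded degree.
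\end{remark}

\section{Appendix}

We prove Lemma \ref{hier}, keeping the notation of \S \ref{s-trace}. The equivalence relations are defined by shortest separating curves. The uncrossing step in the proof is modeled on the theory of minimum cuts \cite{GH}.

Give each component of $D$ its hyperbolic metric, and let $\ell$ be the corresponding one-dimensional Hausdorff measure. An open set $E\subset\Ch$ {\em cuts out} $S\subset[r]$ if $K_i\subset E$ for $i\in S$ and $K_i\cap\overline E=\emptyset$ for $i\notin S$. In that case $\partial E$ is a compact subset of $D$. Define
$$
P(S)=\inf\{\ell(\partial E):E\text{ cuts out }S\}<\infty.
$$

\begin{lemma}\label{perim}
The function $P$ has the following properties.
\begin{enumerate}
\item $P(S)=0$ if and only if $S=\emptyset$ or $S=[r]$.
\item $P(S\cap S')+P(S\cup S')\le P(S)+P(S')$.
\item If $m\in\Delta_{d-1}$ and $\tau(m+e_i)(S)\neq\tau(m+e_j)(S)$, then there is a set $S'$ with $i\in S'$, $j\notin S'$ and $P(S')<P(S)$.
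\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $P(\emptyset)=P([r])=0$. Let $i\in S$ and $j\notin S$, and fix disks of equal radius in $K_i$ and $K_j$. If $E$ cuts out $S$, then $\partial E$ meets each segment joining corresponding points of these disks. So its spherical length is bounded below independently of $E$. Since $K$ contains a disk, the hyperbolic metric of $D$ dominates a positive multiple of the spherical metric. Hence $P(S)>0$.

(2) If $E,E'$ cut out $S,S'$, then $E\cap E'$ and $E\cup E'$ cut out $S\cap S'$ and $S\cup S'$. The boundaries of these two sets lie in $\partial E\cup\partial E'$, and a point on both of them lies in $\partial E\cap\partial E'$. Therefore
$$
\ell(\partial(E\cap E'))+\ell(\partial(E\cup E'))\le\ell(\partial E)+\ell(\partial E').
$$

(3) The hypothesis forces $S\neq\emptyset,[r]$, so $P(S)>0$. Fix $w\in K^{d-1}$ of type $m$. For $z\in\overline D$ let $R(z)\in D$ be the unique solution $\zeta$ of $G(z;w,\zeta)=0$. The map $R$ is rational, and $R(\overline D)$ is a compact subset of $D$. By the Schwarz-Pick lemma there is $\theta<1$ such that $R$ multiplies hyperbolic lengths by at most $\theta$.

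Choose $E$ cutting out $S$ with $\theta\,\ell(\partial E)<P(S)$. Put $F=R(\partial E)$, a compact subset of $D$. For $\zeta\notin F$ the polynomial $G(\cdot\,;w,\zeta)$ has no zeros on $\partial E$. So the number of its zeros in $E$ is constant on each component of $F^c$. For $\zeta\in K_l$ this number is $\tau(m+e_l)(S)$. Consequently the component $E'$ of $F^c$ that contains $K_i$ does not contain $K_j$. Since $\partial E'\subset F$, the set $E'$ cuts out some $S'$ with $i\in S'$ and $j\notin S'$. Finally,
$$
P(S')\le\ell(F)\le\theta\,\ell(\partial E)<P(S).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{hier}]
Let $0=t_0<t_1<\cdots<t_N$ be the values of $P$. Write $i\sim_\nu j$ if no set $S$ with $P(S)\le t_\nu$ contains exactly one of $i,j$. These relations refine one another, and $\sim_N$ is equality. By Lemma \ref{perim} (1), $\sim_0$ has one class.

Let $\mathcal V_\nu$ be the linear span of the indicator functions $1_S$ with $P(S)\le t_\nu$. It contains the constants. If $P(S),P(S')\le t_\nu$, then by Lemma \ref{perim} (2) at least one of $P(S\cap S')$ and $P(S\cup S')$ is at most $t_\nu$. Since
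$$
1_{S\cap S'}+1_{S\cup S'}=1_S+1_{S'},
$$
in either case $1_S1_{S'}\in\mathcal V_\nu$. So $\mathcal V_\nu$ is an algebra. The indicator of a class of $\sim_\nu$ is a product of functions $1_S$ and $1-1_S$ with $P(S)\le t_\nu$, and hence it lies in $\mathcal V_\nu$.

Now let $\nu<N$, $i\sim_\nu j$ and $m\in\Delta_{d-1}$. By Lemma \ref{perim} (3),
$$
\tau(m+e_i)(S)=\tau(m+e_j)(S)\quad\text{whenever }P(S)\le t_{\nu+1}.
$$
By linearity the same holds when $S$ is a class of $\sim_{\nu+1}$. Thus $\tau(m+e_i)\equiv_{\nu+1}\tau(m+e_j)$. Any two elements of $\Delta_d$ that are related by $\equiv_\nu$ are joined by a sequence of such steps $m+e_i\to m+e_j$, and the lemma follows.
\end{proof}

\end{document}
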